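\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\trip}{|\!|\!|}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calW}{{\mathcal W}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
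\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Stable manifolds for supercritical NLS on the line]{A short construction of the stable manifolds for supercritical NLS on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the focusing equation
\begin{equation}\label{eq:NLS}
i\partial_t\psi+\partial_x^2\psi=-|\psi|^{2\sigma}\psi,\qquad x\in\R,
\end{equation}
in the mass-supercritical range $\sigma>2$. For each $\alpha>0$ it has the standing wave $e^{it\alpha^2}\phi(x,\alpha)$, where
\[
\phi(x,\alpha)=(\sigma+1)^{\frac1{2\sigma}}\alpha^{\frac1\sigma}\sech^{\frac1\sigma}(\sigma\alpha x),
\qquad -\phi''+\alpha^2\phi=\phi^{2\sigma+1}.
\]
A path $\pi(t)=(\gamma(t),v(t),D(t),\alpha(t))$ determines the modulated wave
\begin{equation}\label{eq:W}
\begin{gathered}
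W(t,x)=e^{i\theta(t,x)}\phi(x-y(t),\alpha(t)),\\
\theta(t,x)=v(t)x-\int_0^t(v^2-\alpha^2)\,ds+\gamma(t),\qquad
y(t)=2\int_0^t v\,ds+D(t).
\end{gathered}
\end{equation}
We decompose solutions as $\psi=W+R$. With the symplectic form $\Omega(f,g)=\Im\int f\bar g\,dx$, the decomposition is fixed by the orthogonality relations
\begin{equation}\label{eq:orth}
\Omega(R(t),\xi)=0\quad\text{for}\quad
\xi=iW,\ \ ixW,\ \ \partial_xW,\ \ e^{i\theta}\partial_\alpha\phi(x-y,\alpha).
\end{equation}
Let $\Sigma$ be the Banach space with norm
\[
\trip f\trip=\|f\|_{H^1}+\|\la x\ra f\|_{L^1\cap L^2}+\|\la x\ra\partial_xf\|_{L^1},
\]
and let $\calB=\{f\in\Sigma:\trip f\trip<\delta\}$. We give a short and self-contained proof of the following theorem of Krieger and Schlag~\cite{KS}.

\begin{theorem}\label{thm:main}
Let $\sigma>2$, $\alpha_0>0$, and $\eps=\frac12\min(1,\sigma-2)$. There is a closed real-linear subspace $\calS\subset\Sigma$ of codimension five and, for all small $\delta>0$, a map $\Phi:\calB\cap\calS\to\Sigma$ with
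\begin{equation}\label{eq:Phi}
\trip\Phi(R_0)\trip\les\trip R_0\trip^2,\qquad
\trip\Phi(R_0)-\Phi(\tilde R_0)\trip\les\delta\trip R_0-\tilde R_0\trip,
\end{equation}
such that, for every $R_0\in\calB\cap\calS$, the data $\psi(0)=\phi(\cdot,\alpha_0)+R_0+\Phi(R_0)$ give rise to a solution $\psi\in C([0,\infty),H^1)$ of~\eqref{eq:NLS} with the following properties.
\begin{enumerate}
\item[(a)] $\psi=W+R$, where $W$ is given by~\eqref{eq:W} and \eqref{eq:orth} holds. The path $\pi$ is $C^1$, it has a limit $\pi(\infty)$, and $\sup_{t\ge0}|\pi(t)-\pi(\infty)|\les\delta^2$.
\item[(b)] For all $t\ge0$,
\[
\|R(t)\|_{H^1}+\la t\ra^{\frac12}\|R(t)\|_\infty
+\la t\ra^{1+\eps}\|\la x-y(t)\ra^{-\frac12-\eps}R(t)\|_\infty\les\delta.
\]
\item[(c)] There is $f_0\in H^1$ with $R(t)=e^{it\partial_x^2}f_0+o_{H^1}(1)$ as $t\to\infty$.
\item[(d)] $\psi$ is the only solution in $C([0,\infty),H^1)$ with these data, and $\pi$ is the only continuous path starting at $\pi(0)$ for which \eqref{eq:orth} holds.
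\end{enumerate}
\end{theorem}

Some restriction on the data is necessary, since arbitrarily small perturbations of $\phi$ can blow up, see Berestycki and Cazenave~\cite{BerCaz}. One of the five conditions defining $\calS$ removes an exponentially growing mode of the linearized equation. The other four remove its root space, which is generated by the symmetries. These four dimensions can be recovered, and this is the second theorem of~\cite{KS}.

\begin{theorem}\label{thm:main2}
There are a closed real hyperplane $\tilde\calS\supset\calS$ of $\Sigma$, a vector $e_+\in\Sigma\setminus\tilde\calS$ and, for all small $\delta>0$, a function $h:\calB\cap\tilde\calS\to\R$ with
\begin{equation}\label{eq:h}
|h(f)|\les\trip f\trip^2,\qquad |h(f)-h(\tilde f)|\les\delta\|f-\tilde f\|_2,
\end{equation}
such that all data on the Lipschitz hypersurface
\[
\calN=\{\phi(\cdot,\alpha_0)+f+h(f)e_+\::\:f\in\calB\cap\tilde\calS\}
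\]
give rise to solutions on $[0,\infty)$ satisfying {\rm (a)--(d)} and $|\pi(0)-(0,0,0,\alpha_0)|\les\delta$. If $f\in\calS$, then $\pi(0)=(0,0,0,\alpha_0)$.
\end{theorem}

In particular, the choice $\Phi(R_0)=h(R_0)e_+$ gives Theorem~\ref{thm:main} with the normalization $W(0)=\phi(\cdot,\alpha_0)$ used in~\cite{KS}.

The proof in~\cite{KS} builds on Schlag's work~\cite{Sch} in three dimensions, and on the modulation theory of Weinstein~\cite{Wei}, Soffer and Weinstein~\cite{SofWei}, and Buslaev and Perelman~\cite{BP}. Among later results for~\eqref{eq:NLS}, Cuccagna~\cite{Cuc} treated even data in $H^1$ by means of Schauder's theorem, without obtaining regularity of the invariant set. Chen and Moutinho~\cite{CM} extended the approach of~\cite{KS} to several solitons when $\sigma>\frac{11}4$. We keep from~\cite{KS} the relations~\eqref{eq:orth}, the treatment of the growing mode, and the idea of balancing improved local decay against the growth of $\|xR(t)\|_2$. Each of the three long parts of that paper is replaced by a short argument.

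First, the weights in~\cite{KS} are centered on the unknown path, and two paths separate as $t\to\infty$. This leads there to an iteration on growing time intervals, with a different norm at each step. Here we {\em prescribe the terminal wave} to be $e^{it\alpha_0^2}\phi$ and integrate the modulation equations from $t=\infty$, as in a final state problem. This uses up four parameters, which is exactly what codimension five allows. All paths then stay near the origin, and Theorem~\ref{thm:main} follows from one contraction in one Banach space. Separating paths occur only in the proof of~\eqref{eq:h}. There it suffices to compare two solutions in $L^2$ with an exponential weight in time, a standard device for center manifolds, cf.~\cite{Bec2}, \cite{NS}.

Second, the dispersive estimates of~\cite{KS}, whose scalar versions are in \cite{GolSch} and~\cite{Sch2}, rest on Jost solutions, a distorted Fourier transform for systems, and separate arguments at high and low energies. (See Li~\cite{Li} for an approach by resolvent expansions in the resonant case.) We perturb instead from a {\em repulsive delta potential}. Its propagator is explicit, see Gaveau and Schulman~\cite{GavSch}, and the improved local decay can be read off from the formula. Duhamel's formula then becomes a Volterra equation with an integrable kernel, to which the Paley--Wiener lemma applies. The use of operator-valued Wiener theorems for dispersive estimates is due to Beceanu~\cite{Bec1} and Beceanu and Goldberg~\cite{BecGol}, who perturb from the free evolution in three dimensions. We also borrow from~\cite{Bec1} the idea of damping the discrete modes by a finite rank term.

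Third, all the spectral information we need is contained in Proposition~\ref{prop:spec}. One dimension count excludes further unstable eigenvalues, eigenvalues in the gap, and threshold resonances. It is a variant of the counting arguments of Perelman~\cite{Pe} and~\cite{KS}. For embedded eigenvalues we reproduce the positivity argument of Collot, Germain, and Pacherie~\cite{CGP}; see Kim~\cite{Kim} for other dimensions.

The nonlinear argument occupies Sections~\ref{sec:ansatz}--\ref{sec:contract}, and the linear theory Sections~\ref{sec:disp} and~\ref{sec:spectrum}. Only textbook results are used without proof.

\noindent{\bf Notation:} The constants implied by $\les$, as well as the small constants $c>0$, depend only on $\sigma$ and $\alpha_0$. We set
\[
\nu=\tfrac12+\eps\in(\tfrac12,1],\qquad \omega(t)=t^{-\frac12}\la t\ra^{-\nu}.
\]
Thus $\omega\in L^1(0,\infty)$. Convolutions in time are taken over $[0,t]$. Splitting this interval at $t/2$ gives
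\begin{equation}\label{eq:conv}
\omega*\omega\les\la t\ra^{-1-\eps}\le\omega,\qquad t^{-\frac12}*\omega\les t^{-\frac12}.
\end{equation}

\section{The linearization, the symmetries, and the modulation equations}
\label{sec:ansatz}

By scaling we may take $\alpha_0=1$, and we write $\phi=\phi(\cdot,1)$. We view $n(z)=|z|^{2\sigma}z$ as a map of $\R^2$. It is a gradient, and it is $C^5$ because it is homogeneous of degree $2\sigma+1>5$. The substitution $\psi=e^{it}\Psi$ turns \eqref{eq:NLS} into
\begin{equation}\label{eq:G}
\partial_t\Psi=G(\Psi):=i\big(\partial_x^2\Psi-\Psi+n(\Psi)\big).
\end{equation}
For $p\in\R^4$ with $1+p_3^2+p_4>0$ define
\[
(\calT_pf)(x)=e^{i(p_1+p_3x)}\alpha_p^{\frac1\sigma}f(\alpha_p(x-p_2)),\qquad
\alpha_p=(1+p_3^2+p_4)^{\frac12},\qquad \phi_p=\calT_p\phi.
\]
The $\calT_p$ form a Lie group which acts strongly continuously on $\Sigma$, and $\calT_p$ multiplies $\Omega$ by $\alpha_p^{2/\sigma-1}$. If $\psi$ solves \eqref{eq:NLS} or the free equation, then so does
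\begin{equation}\label{eq:sym}
e^{i(p_1+p_3x-p_3^2t)}\alpha_p^{\frac1\sigma}\,\psi\big(\alpha_p^2t,\alpha_p(x-p_2-2p_3t)\big),
\end{equation}
and its data are $\calT_p\psi(0)$. In particular, $\phi_{p+tAp}$ solves~\eqref{eq:G}, where
\[
Ap=(p_4,2p_3,0,0),\qquad A^2=0.
\]
Write $\partial_k=\partial/\partial p_k$ and $q\cdot\partial=\sum_kq_k\partial_k$, and let $\calL_p=i(\partial_x^2-1+n'(\phi_p))$ be the linearization of $G$ at $\phi_p$. Differentiation in $t$, and then in $p_k$, yields
\begin{equation}\label{eq:tangent}
G(\phi_p)=Ap\cdot\partial\phi_p,\qquad
\calL_p\partial_k\phi_p=Ap\cdot\partial\,\partial_k\phi_p+\sum_jA_{jk}\,\partial_j\phi_p.
\end{equation}
Since $n'$ is symmetric,
\begin{equation}\label{eq:skew}
\Omega(\calL_pf,g)=-\Omega(f,\calL_pg).
\end{equation}
For small $p$, all derivatives of $\phi_p$ in $x$ and $p$ are $O(e^{-|x|/2})$. Set
\begin{align*}
N(p,u)&=i\big(n(\phi_p+u)-n(\phi_p)-n'(\phi_p)u\big),\\
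M_{kj}(p,u)&=\Omega(\partial_j\phi_p,\partial_k\phi_p)-\Omega(u,\partial_j\partial_k\phi_p).
\end{align*}
At $p=0$ the functions $\partial_k\phi_p$ are
\[
\eta_1=i\phi,\qquad\eta_2=-\phi',\qquad\eta_3=ix\phi,\qquad
\eta_4=\tfrac12\partial_\alpha\phi=\tfrac12(\sigma^{-1}\phi+x\phi').
\]
Up to antisymmetry, their only nonzero pairings are $\Omega(\eta_1,\eta_4)=\frac{2-\sigma}{4\sigma}\|\phi\|_2^2$ and $\Omega(\eta_3,\eta_2)=\frac12\|\phi\|_2^2$. Hence $M(p,u)$ is invertible when $|p|+\|u\|_{H^1}$ is small. For such $p,u$ we define $m(p,u)\in\R^4$ and $F(p,u)\in H^1$ by
\begin{equation}\label{eq:mF}
\sum_jM_{kj}m_j=\Omega(N,\partial_k\phi_p),\qquad
F=(\calL_p-\calL)u+N-m\cdot\partial\phi_p,
\end{equation}
where $\calL=\calL_0$. The modulation equations are $\dot p=Ap+m$.

\begin{lemma}\label{lem:modul}
Let $p\in C^1([0,\infty),\R^4)$ and $u\in C([0,\infty),H^1)\cap C^1([0,\infty),H^{-1})$, with $|p|+\|u\|_{H^1}$ small. Suppose that
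\begin{equation}\label{eq:modul}
\dot p=Ap+m(p,u),\qquad \Omega(u,\partial_k\phi_p)=0\quad(1\le k\le4)
\end{equation}
for all $t$. Let $\Psi=\phi_p+u$ and $\rho=\partial_t\Psi-G(\Psi)$. Then
\[
\rho=\partial_tu-\calL u-F(p,u),\qquad \Omega(\rho,\partial_k\phi_p)=0\quad(1\le k\le4).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:tangent}, $\rho=\partial_tu-\calL_pu-N+m\cdot\partial\phi_p$, which is the first identity. By \eqref{eq:modul}, \eqref{eq:skew}, and~\eqref{eq:tangent},
\[
\Omega(\partial_tu-\calL_pu,\partial_k\phi_p)
=\Omega(u,-\dot p\cdot\partial\,\partial_k\phi_p+\calL_p\partial_k\phi_p)
=-\Omega(u,m\cdot\partial\,\partial_k\phi_p).
\]
Therefore $\Omega(\rho,\partial_k\phi_p)=\sum_jM_{kj}m_j-\Omega(N,\partial_k\phi_p)=0$.
\end{proof}

\section{The linearized problem and its discrete modes}
\label{sec:linear}

We identify $f_1+if_2$ with the pair $(f_1,f_2)$. Multiplication by $-i$ becomes the matrix $J$ below, and $\calL=JL$ with
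\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
L=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix}=1-\partial_x^2-V,\quad
V=\phi^{2\sigma}\begin{pmatrix}2\sigma+1&0\\0&1\end{pmatrix}.
\]
The equation for $\phi$ gives $L_-\phi=0$, $L_+\phi'=0$, and $L_+\partial_\alpha\phi=-2\phi$. By~\eqref{eq:tangent}, the real span $\calK$ of $\eta_1,\dots,\eta_4$ is invariant under $\calL$, and $\calL^2=0$ on $\calK$. The existence of a growing mode is classical, see Grillakis~\cite{Grill}. We include a proof, based on a factorization that can be found in~\cite{CGNT}.

\begin{lemma}\label{lem:mode}
There are $\lambda>0$ and functions $e_\pm$, decaying exponentially with all their derivatives, such that $\calL e_\pm=\pm\lambda e_\pm$ and $\Omega(e_+,e_-)\ne0$.
\end{lemma}

\begin{proof}
Let $S=\partial_x+\tanh(\sigma x)$ and $\chi=\frac12\phi+x\phi'$. Then $L_-=S^*S$ and $S^*(x\phi)=-2\chi$. Since $\chi\perp\phi$ and $L_+\chi=-2\phi-(\sigma-2)\phi^{2\sigma+1}$,
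\[
\la L_+\chi,\chi\ra=-\frac{\sigma(\sigma-2)}{2\sigma+2}\int\phi^{2\sigma+2}\,dx<0.
\]
So the self-adjoint operator $SL_+S^*$, with domain $H^4$, has negative spectrum. It differs from $(1-\partial_x^2)^2$ by lower order terms whose coefficients vanish at $\pm\infty$. By Weyl's theorem it has an eigenvalue $-\lambda^2<0$, with a real eigenfunction $g\in\bigcap_kH^k$.

Put $a=S^*g\ne0$ and $b=-\lambda^{-1}L_+a$. Then $L_-b=\lambda a$, so $e_\pm=a\pm ib$ satisfy $\calL e_\pm=\pm\lambda e_\pm$. Moreover, $\Omega(e_+,e_-)=2\int ab=2\lambda^{-1}\|Sb\|_2^2>0$. The decay follows from $e_+=(J(1-\partial_x^2)-\lambda)^{-1}JVe_+$, since this resolvent is convolution with an exponentially decaying kernel.
\end{proof}

Let $P_0$ be the projection onto $\calK$ along its $\Omega$-orthogonal complement, and let
\[
P_+f=\frac{\Omega(f,e_-)}{\Omega(e_+,e_-)}\,e_+,\qquad P=P_0+P_+.
\]
By~\eqref{eq:skew}, $P_0$ and $P_+$ commute with $\calL$, and $\lambda^2\Omega(\eta_k,e_\pm)=\Omega(\calL^2\eta_k,e_\pm)=0$. Hence $P_0P_+=P_+P_0=0$, and $P$ is a projection of rank five. The spaces in the two theorems are
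\[
\calS=\Sigma\cap\ker P,\qquad\tilde\calS=\Sigma\cap\ker P_+.
\]
It is convenient to damp these five modes. Thus, let
\[
\calA=\calL-2\lambda P=J(1-\partial_x^2)+B,\qquad B=-JV-2\lambda P.
\]
On $\Ran P$ the eigenvalues of $\calA$ are $-\lambda$ and $-2\lambda$, while $\calA=\calL$ on $\ker P$. The operator $B$ is bounded on $L^2$ and on $H^1$, so $e^{t\calA}$ is a strongly continuous group on both spaces. Also,
\begin{equation}\label{eq:B}
|Bf(x)|+|[\partial_x,B]f(x)|\les e^{-c|x|}\,\|\la\cdot\ra^{-\nu}f\|_\infty,
\end{equation}
where one integrates by parts in the term $P\partial_xf$. The following estimate is proved in Sections~\ref{sec:disp} and~\ref{sec:spectrum}.

\begin{prop}\label{prop:disp}
For all $f\in L^2$ and $t>0$,
\[
t^{\frac12}\|e^{t\calA}f\|_\infty+\omega(t)^{-1}\|\la x\ra^{-\nu}e^{t\calA}f\|_\infty\les\|\la x\ra^\nu f\|_1.
\]
\end{prop}

\begin{defi}
Let
\begin{align*}
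\|u\|_{X_0}&=\sup_{t>0}\big(\|u(t)\|_2+t^{\frac12}\|u(t)\|_\infty+\omega(t)^{-1}\|\la x\ra^{-\nu}u(t)\|_\infty\big),\\
\|F\|_{Y_0}&=\sup_{t>0}\,\omega(t)^{-1}\big(\|F(t)\|_2+\|\la x\ra^\nu F(t)\|_1\big).
\end{align*}
The Banach spaces $X,Y\subset C([0,\infty),H^1)$ are given by the norms
\begin{align*}
\|u\|_X&=\|u\|_{X_0}+\|\partial_xu\|_{X_0}+\sup_{t\ge0}\,\la t\ra^{-1}\|xu(t)\|_2,\\
\|F\|_Y&=\|F\|_{Y_0}+\|\partial_xF\|_{Y_0}+\sup_{t\ge0}\|\la x\ra F(t)\|_2.
\end{align*}
\end{defi}

By Sobolev's inequality for $t\le1$, and by H\"older's inequality,
\begin{equation}\label{eq:Xdec}
\la t\ra^{\frac12}\|u(t)\|_\infty+\la t\ra^{1+\eps}\|\la x\ra^{-\nu}u(t)\|_\infty
+\la t\ra^{-\nu}\|\la x\ra^\nu u(t)\|_2\les\|u\|_X.
\end{equation}

\begin{cor}\label{cor:lin}
For $R_0\in\calS$ and $F\in Y$ let
\begin{equation}\label{eq:I}
I(R_0,F)(t)=e^{t\calA}R_0+\int_0^te^{(t-s)\calA}(1-P)F(s)\,ds-\int_t^\infty e^{\lambda(t-s)}P_+F(s)\,ds.
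\end{equation}
Then $w=I(R_0,F)$ satisfies $\|w\|_X\les\trip R_0\trip+\|F\|_Y$, as well as
\begin{equation}\label{eq:weq}
\partial_tw=\calL w+(1-P_0)F,\qquad P_0w=0,\qquad w(0)=R_0+P_+w(0).
\end{equation}
Furthermore,
\begin{equation}\label{eq:L2}
\|e^{t\calL}(1-P_+)\|_{2\to2}\les\la t\ra\qquad\text{for }t\ge0.
\end{equation}
\end{cor}

\begin{proof}
Let $u\in C([0,\infty),L^2)$ solve $\partial_tu=\calA u+F$ with $u(0)=f$. We claim that
\begin{equation}\label{eq:X0}
\|u\|_{X_0}\les\|f\|_2+\|\la x\ra^\nu f\|_1+\|F\|_{Y_0}.
\end{equation}
The two pointwise bounds follow from Proposition~\ref{prop:disp} and~\eqref{eq:conv}. The $L^2$ bound then follows from \eqref{eq:B} and $\|u(t)\|_2\le\|f\|_2+\int_0^t\|Bu+F\|_2\,ds$.

If $f\in\Sigma$ and $F\in Y$, then $u\in C([0,\infty),H^1)$ and
\begin{align*}
\partial_t(\partial_xu)&=\calA\,\partial_xu+[\partial_x,B]u+\partial_xF,\\
\partial_t(xu)&=J(1-\partial_x^2)(xu)+2J\partial_xu+xBu+xF.
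\end{align*}
Apply \eqref{eq:X0} and \eqref{eq:B} to the first equation, and the unitarity of the free flow to the second. This gives $\|u\|_X\les\trip f\trip+\|F\|_Y$. Since $P$ is bounded on $Y$, the first two terms of~\eqref{eq:I} obey the stated bound. The third is $b(t)e_+$ with $|b(t)|\les\la t\ra^{-1-\eps}\|F\|_Y$, so it does too. The identities~\eqref{eq:weq} hold because the first two terms lie in $\ker P$, where $\calA=\calL$.

Finally, \eqref{eq:X0} shows that $\sup_{t\ge0}\|e^{t\calA}B\|_{2\to2}<\infty$. In view of
\[
e^{t\calA}=e^{tJ(1-\partial_x^2)}+\int_0^te^{(t-s)\calA}Be^{sJ(1-\partial_x^2)}\,ds,
\]
we have $\|e^{t\calA}\|_{2\to2}\les\la t\ra$. Since $e^{t\calL}(1-P_+)=e^{t\calA}(1-P)+(1+t\calL)P_0$, this proves~\eqref{eq:L2}.
\end{proof}

\section{Constructing the solution: The contraction}
\label{sec:contract}

Our unknown is a pair $(p,w)$ in the Banach space
\[
X_*=C_b([0,\infty),\R^4)\times X.
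\]
For small $p\in\R^4$, let $\Pi_p$ be the projection onto $\calK$ determined by $\Omega(f-\Pi_pf,\partial_k\phi_p)=0$ for $1\le k\le4$. It exists because $M(0,0)$ is invertible, and $\Pi_0=P_0$. It has the form $\Pi_pf=\sum_{j,k}c_{jk}(p)\Omega(f,\partial_k\phi_p)\eta_j$ with smooth $c_{jk}$. With each small $(p,w)\in X_*$ we associate
\begin{equation}\label{eq:u}
u=w-\Pi_pw,\qquad m=m(p,u),\qquad F=F(p,u).
\end{equation}
All three are continuous in $t$, with values in $H^1$, $\R^4$, and $H^1$, and they vanish if $(p,w)=0$.

\begin{lemma}\label{lem:nonlin}
Let $r$ be small, let $(p,w)$ and $(\tilde p,\tilde w)$ have norm at most $r$ in $X_*$, and let $\Delta$ be their distance. Then $\|u-\tilde u\|_X\les\Delta$ and
\[
\sup_{t\ge0}\,\la t\ra^{2+2\eps}|m(t)-\tilde m(t)|+\|F-\tilde F\|_Y\les r\Delta.
\]
\end{lemma}

\begin{proof}
Let $d$ denote the derivative, at fixed $(t,x)$, along the segment joining the two points, parametrized with unit speed. It suffices to bound $du$, $dm$, and $dF$. By~\eqref{eq:Xdec}, the coefficients of $\Pi_pw$ and $d(\Pi_pw)$ in the basis $\eta_j$ are $O(r\la t\ra^{-1-\eps})$ and $O(\la t\ra^{-1-\eps})$, respectively. Hence $\|u\|_X\les r$ and $\|du\|_X\les1$.

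Taylor's formula gives
\[
N=i\Theta(\phi_p,u)[\phi_p,u,u]+in(u),\qquad
\Theta(a,u)=\int_0^1\!\!\int_0^1(1-s)\,n'''(s'a+su)\,ds\,ds',
\]
where the trilinear map $\Theta$ is a $C^2$ function of $(a,u)$. In particular, $|N|\les|u|^2$ and $|dN|\les|u|^2+|u||du|$. In the definition of $m$ these are paired with exponentially decaying functions, and $M^{-1}$ and $dM$ are bounded. So $|m|+|dm|\les r\la t\ra^{-2-2\eps}$ by~\eqref{eq:Xdec}.

Next, write $F=F_1+in(u)$ with
\[
F_1=i\big(n'(\phi_p)-n'(\phi)\big)u+i\Theta(\phi_p,u)[\phi_p,u,u]-m\cdot\partial\phi_p.
\]
Each term has an exponentially decaying factor, and the product rule gives
\begin{align*}
|dF_1|&\les e^{-c|x|}\big(|u|+r|du|+|m|+|dm|\big),\\
|\partial_xdF_1|&\les e^{-c|x|}\big(|u|+|\partial_xu|+r|du|+r|\partial_xdu|+|m|+|dm|\big).
\end{align*}
Thus $\|dF_1\|_Y\les r$.

For the remaining term, $|d\,n(u)|+|\partial_xd\,n(u)|\les|u|\,\Xi$, where
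\[
\Xi=|u|^{2\sigma-1}\big(|du|+|\partial_xdu|\big)+|u|^{2\sigma-2}|du||\partial_xu|,
\qquad\|\Xi\|_2\les\la t\ra^{\frac12-\sigma}.
\]
Therefore, by~\eqref{eq:Xdec},
\[
\|u\,\Xi\|_2\les r\la t\ra^{-\sigma},\qquad
\|\la x\ra^\nu u\,\Xi\|_1\les r\la t\ra^{\nu+\frac12-\sigma}\le r\la t\ra^{-1-\eps}.
\]
The last inequality is the condition $2\eps\le\sigma-2$. Finally,
\[
\|\la x\ra\,d\,n(u)\|_2\les\|\la x\ra u\|_2\|u\|_\infty^{2\sigma-1}\|du\|_\infty\les r\la t\ra^{1-\sigma}.
\]
Hence $\|d\,n(u)\|_Y\les r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $R_0\in\calB\cap\calS$, we solve
\begin{equation}\label{eq:fixed}
p(t)=-\int_t^\infty\big(1+(t-s)A\big)m(s)\,ds,\qquad w=I(R_0,F),
\end{equation}
with $m,F$ as in~\eqref{eq:u}. We use Lemma~\ref{lem:nonlin}, Corollary~\ref{cor:lin}, and the integrability of $\la s\ra^{-1-2\eps}$. They show that the right-hand sides define a map of the ball of radius $r$ in $X_*$ into $X_*$ with Lipschitz constant $O(r)$. This map sends $0$ to a point of norm $O(\trip R_0\trip)$. So for $r=C\delta$, with $C$ large and $\delta$ small, it is a contraction of that ball. Its fixed point is a Lipschitz function of $R_0$ which vanishes at $R_0=0$. Lemma~\ref{lem:nonlin} now gives
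\begin{equation}\label{eq:bounds}
\|w\|_X+\|u\|_X\les\trip R_0\trip,\qquad
\la t\ra^{2\eps}|p(t)|+\la t\ra^{2+2\eps}|m(t)|+\|F\|_Y\les\trip R_0\trip^2.
\end{equation}

We check that $\Psi=\phi_p+u$ solves~\eqref{eq:G}. By \eqref{eq:fixed}, \eqref{eq:u}, and~\eqref{eq:weq}, the hypotheses of Lemma~\ref{lem:modul} hold. That lemma gives $\Pi_p\rho=0$. Since $(1-P_0)u=w$, it also gives
\[
(1-P_0)\rho=\partial_tw-\calL w-(1-P_0)F=0.
\]
Thus $\rho\in\calK$, and so $\rho=\Pi_p\rho=0$. Therefore $\psi=e^{it}\Psi$ solves~\eqref{eq:NLS}.

The data of $\psi$ are $\phi+R_0+\Phi(R_0)$, where
\[
\Phi(R_0)=(\phi_{p(0)}-\phi)+P_+w(0)-(\Pi_{p(0)}-P_0)w(0).
\]
By Lemma~\ref{lem:nonlin}, both $p(0)$ and $P_+w(0)=-\int_0^\infty e^{-\lambda s}P_+F\,ds$ are $O(\trip R_0\trip^2)$, and are Lipschitz in $R_0$ with constant $O(\delta)$. The maps $p\mapsto\phi_p$ and $p\mapsto\Pi_p$ are smooth, with values in $\Sigma$ and in the bounded operators $L^2\to\Sigma$. This proves~\eqref{eq:Phi}.

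The function $W=e^{it}\phi_p$ has the form~\eqref{eq:W} with
\[
\gamma=p_1-\int_0^tp_4\,ds,\qquad v=p_3,\qquad D=p_2-2\int_0^tp_3\,ds,\qquad\alpha=\alpha_p.
\]
We have $\dot\gamma=m_1$, $\dot D=m_2$, $\dot v=m_3$, and $2\alpha\dot\alpha=2p_3m_3+m_4$. Hence
\begin{equation}\label{eq:pidot}
|\pi(0)-(0,0,0,1)|+\la t\ra^{2+2\eps}|\dot\pi(t)|\les\trip R_0\trip^2.
\end{equation}
For $R=e^{it}u$, the relations \eqref{eq:orth} are the same as those in~\eqref{eq:modul}. This proves~(a). Since $y=p_2$ is bounded, (b) follows from \eqref{eq:bounds} and~\eqref{eq:Xdec}. Next,
\[
\partial_tR-i\partial_x^2R=e^{it}\big(in'(\phi)u+F\big),
\]
and the $H^1$ norm of the right-hand side is $O(\omega(t))$. So $e^{-it\partial_x^2}R(t)$ converges in $H^1$, which is~(c).

The uniqueness of $\psi$ follows from Gronwall's inequality in $L^2$, because $H^1\subset L^\infty$. As for the path, the formulas above put continuous paths $\pi$ and $p$ in one-to-one correspondence. The relations \eqref{eq:orth} say that $p(t)$ is a zero of
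\begin{equation}\label{eq:ift}
q\mapsto\big(\Omega(\Psi(t)-\phi_q,\partial_k\phi_q)\big)_{1\le k\le4}.
\end{equation}
The Jacobian of this map is $-M(q,\Psi(t)-\phi_q)$, which is invertible at $q=p(t)$. By the implicit function theorem, the set of times at which another continuous path of zeros agrees with $p$ is open. It is also closed, and (d) follows.
\end{proof}

Let $\calM$ be the set of initial data just constructed. We obtain $\calN$ by letting the symmetries act on $\calM$. Since this action is continuous but not Lipschitz on $\Sigma$, we treat existence and regularity separately.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
{\bf (A)} {\em Existence.} For small $g\in\calS$, the equation $R_0=g-(1-P)\Phi(R_0)$ is solved by contraction. Put $\tilde\Phi(g)=P\Phi(R_0)$. Then $\tilde\Phi$ is continuous, $\trip\tilde\Phi(g)\trip\les\trip g\trip^2$, and $\phi+g+\tilde\Phi(g)\in\calM$.

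Keeping $\calM$ fixed, we decrease $\delta$. For $f\in\calB\cap\tilde\calS$ and small $(q,h)\in\R^4\times\R$, let
\[
g(q,h)=\calT_q(\phi+f+he_+)-\phi=\sum_kq_k\eta_k+he_++O_\Sigma\big(\trip f\trip+|q|^2+h^2\big).
\]
If $Pg=\tilde\Phi((1-P)g)$, then $\phi+g\in\calM$. In the basis $\eta_k,e_+$ this equation says that $(q,h)$ is a fixed point of a continuous map of size $O(\trip f\trip+|q|^2+h^2)$. Brouwer's theorem provides one with $|q|+|h|\les\trip f\trip$. We choose one for each $f$ and set $h(f)=h$. Note that $h(0)=0$.

The solution with data $\phi+f+h(f)e_+$ therefore arises from one of the solutions above, with $\trip R_0\trip\les\trip f\trip$, through a symmetry~\eqref{eq:sym} with a constant parameter $p=O(\delta)$. This symmetry preserves \eqref{eq:orth} and (b)--(d). With $a=\alpha_p$ and $s=a^2t$, it replaces the path $\pi$ by
\[
\Big(p_1+\gamma(s)-ap_2v(s)-\frac{2p_3}a\int_0^ss'\dot v(s')\,ds',\ \ p_3+av(s),\ \ p_2+\frac{D(s)}a,\ \ a\alpha(s)\Big).
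\]
So (a) and the bound on $\pi(0)$ follow from~\eqref{eq:pidot}.

If $f\in\calS$, then $P_0(f+h(f)e_+)=0$, so the origin is a zero of~\eqref{eq:ift} at $t=0$. This map is injective on a small ball, since its Jacobian is close to $-M(0,0)$ there. Hence $\pi(0)=(0,0,0,1)$.

\smallskip
{\bf (B)} {\em The Lipschitz bound.} Let $(q,h)$ and $(\tilde q,\tilde h)$ belong to $f$ and $\tilde f$. Apply the same symmetry $\calT_q$ to both data, and call the resulting solutions of~\eqref{eq:G} $\Psi$ and $\tilde\Psi$. Write $\calT_q\calT_{\tilde q}^{-1}=\calT_{q'}$ with $|q'|\les\delta$, and put $\ell(t)=q'+tAq'$. By \eqref{eq:bounds} and~\eqref{eq:sym},
\begin{equation}\label{eq:close}
\|\Psi(t)-\phi\|_{H^1}+\|\tilde\Psi(t)-\phi_{\ell(t)}\|_{H^1}\les\delta,\qquad|\ell(t)|\les\delta\la t\ra
\end{equation}
for all $t\ge0$. Let $\kappa$ be a small constant and $\delta\le\kappa^2$. Let $T\in(0,\infty]$ be the first time at which $|\ell|=\kappa$. Up to that time, $w=\tilde\Psi-\Psi$ satisfies
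\[
\partial_tw=\calL w+\calE,\qquad\|\calE(t)\|_2\les(\delta+|\ell(t)|)\|w(t)\|_2.
\]
If $T<\infty$, then $w(T)=\sum_k\ell_k(T)\eta_k+O_{L^2}(\kappa^2)$ by~\eqref{eq:close}. Since $P_+\eta_k=0$, it follows that $\|P_+w(T)\|_2\les\kappa\|w(T)\|_2$.

Let $\Lambda=\sup_{0\le t<T}e^{-\lambda t/2}\|w(t)\|_2$, which is finite. We integrate $(1-P_+)w$ forward from $0$, using~\eqref{eq:L2}, and $P_+w$ backward from $T$. The result is
\begin{align}
\|(1-P_+)w(t)\|_2&\les e^{\lambda t/2}\big(\|w(0)\|_2+\kappa\Lambda\big),\nonumber\\
\|P_+w(t)\|_2&\les\Lambda e^{\lambda t}\Big(\kappa e^{-\lambda T/2}+\int_t^Te^{-\lambda s/2}(\delta+|\ell(s)|)\,ds\Big).\label{eq:back}
\end{align}
When $T=\infty$ there is no boundary term, because $w$ is bounded. Adding these estimates gives $\Lambda\les\|w(0)\|_2+\kappa\Lambda$, and so $\Lambda\les\|w(0)\|_2$ if $\kappa$ is small. Now set $t=0$ in~\eqref{eq:back}. Since $|\ell(s)|\les\delta\la s\ra$, and $\kappa\les\delta\la T\ra$ for finite $T$, we obtain
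\[
\|P_+w(0)\|_2\les\delta\|w(0)\|_2,\qquad\text{where}\quad w(0)=\calT_q\big(\tilde f-f+(\tilde h-h)e_+\big).
\]
Moving $\calT_q$ onto $e_-$ in the definition of $P_+$ shows that $\|P_+(\calT_q-1)\|_{2\to2}\les|q|\les\delta$. Hence $|\tilde h-h|\les\delta(\|\tilde f-f\|_2+|\tilde h-h|)$, which gives the second bound in~\eqref{eq:h}. The argument applies with $\max(\trip f\trip,\trip\tilde f\trip)$ in place of $\delta$, so taking $\tilde f=0$ gives the first.
\end{proof}

\section{Dispersive estimates: Perturbing a delta potential}
\label{sec:disp}

For the rest of the paper we complexify. Functions $f=(f_1,f_2)$ take values in $\C^2$, all operators are extended complex-linearly, and $i$ denotes the scalar rather than the matrix $-J$. We write $\la f,g\ra=\int f\cdot\bar g\,dx$ and $\Omega(f,g)=\la Jf,g\ra$. There is a pointwise orthogonal splitting $f=f^++f^-$ with $Jf^\pm=\pm if^\pm$. For $\Re z>0$ let
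\[
\mu_\pm=\sqrt{1\pm iz},\qquad\Re\mu_\pm>0,
\]
and extend $\mu_\pm$ continuously to $\Re z\ge0$.

\begin{defi}\label{def:out}
Let $\Re z\ge0$. A bounded solution of $\calL f=zf$ is {\em outgoing} if both functions $\partial_xf^\pm+\mu_\pm\sgn(x)f^\pm$ decay exponentially as $|x|\to\infty$.
\end{defi}

Let $H=1-\partial_x^2+2\delta_0$, where $\delta_0$ is the Dirac mass. This is the self-adjoint operator associated with the form $\|f\|_{H^1}^2+2|f(0)|^2$ on $H^1$. The group $U(t)=e^{tJH}$ acts on $H^1$ and $H^{-1}$, and it equals $e^{\pm itH}$ on $f^\pm$. For $\Re\mu\ge0$ set
\[
\Gamma_\mu(x,y)=\frac1{2\mu}\Big(e^{-\mu|x-y|}-\frac{e^{-\mu(|x|+|y|)}}{1+\mu}\Big),
\]
with the limiting value $\Gamma_0(x,y)=\frac12(1+|x|+|y|-|x-y|)$. Direct differentiation shows that
\begin{equation}\label{eq:green}
\begin{gathered}
(-\partial_x^2+2\delta_0+\mu^2)\Gamma_\mu(\cdot,y)=\delta_y,\qquad
|\Gamma_\mu|+|\partial_x\Gamma_\mu|\le C_\mu\la y\ra,\\
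\partial_x\Gamma_\mu+\mu\sgn(x)\Gamma_\mu=0\quad\text{for }|x|>|y|.
\end{gathered}
\end{equation}
In particular, for $\Re z>0$ the resolvent $(z-JH)^{-1}$ acts on $f^\pm$ by the kernel $\pm i\Gamma_{\mu_\pm}$.

\begin{lemma}\label{lem:delta}
For $t>0$ the operator $U(t)$ has a kernel which is continuous in $(t,x,y)$, and
\[
|U(t;x,y)|\les\min\big(t^{-\frac12},\ \omega(t)\la x\ra^\nu\la y\ra^\nu\big).
\]
\end{lemma}

\begin{proof}
Let $K_t(x)=(4\pi it)^{-\frac12}e^{-it}e^{ix^2/4t}$. The kernel of $e^{-itH}$ is
\[
\int_0^\infty e^{-s}\big[K_t(x-y)-K_t(|x|+|y|+s)\big]\,ds,
\]
cf.~\cite{GavSch}. Indeed, the Laplace transform of $K_t(x)$ in $t$ is $-ie^{-\mu_-|x|}/(2\mu_-)$, so that of the displayed expression is $-i\Gamma_{\mu_-}$. The kernel of $e^{itH}$ is the complex conjugate. Since
\[
0\le(|x|+|y|+s)^2-(x-y)^2\le(2|x|+s)(2|y|+s),
\]
both kernels are $O\big(t^{-\frac12}\min(1,\la x\ra\la y\ra/t)\big)$. This suffices because $\nu\le1$.
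\end{proof}

Next we record a weighted form of the Paley--Wiener lemma. The first step of the proof is the classical result, see \cite{BoPh} and~\cite{Pr}, and we recall the argument.

\begin{lemma}\label{lem:PW}
Let $E$ be a complex Banach space. Let $k(t)$, $t>0$, be a norm-continuous family of operators on $E$ with $\|k(t)\|\les\omega(t)$, and put $\hat k(z)=\int_0^\infty e^{-zt}k(t)\,dt$. Suppose that $1-\hat k(z)$ is invertible whenever $\Re z\ge0$. Then there is $C=C(k)$ such that, for all $u\in C([0,\infty),E)$,
\[
\sup_{t>0}\,\omega(t)^{-1}\|u(t)\|\le C\sup_{t>0}\,\omega(t)^{-1}\|(u-k*u)(t)\|.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $k$. Let $\calW$ be the Banach algebra of functions $\tau\mapsto a_0+\int_\R e^{-i\tau t}a(t)\,dt$, where $a_0$ is an operator and $a$ is an operator-valued $L^1$ function. Take $\chi\in C_c^\infty(\R)$ equal to one near zero, and $\tau_0\in\R$. By the continuity of translations in $L^1$, both
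\[
(1-\chi(\kappa\tau))\,\hat k(i\tau)\qquad\text{and}\qquad
\chi\big((\tau-\tau_0)/\kappa\big)\big(\hat k(i\tau)-\hat k(i\tau_0)\big)
\]
tend to zero in $\calW$ as $\kappa\to0$. Neumann series therefore give elements of $\calW$ which agree with $(1-\hat k(i\tau))^{-1}$ near infinity and near $\tau_0$. By a partition of unity, $(1-\hat k(i\tau))^{-1}-1$ is the Fourier transform of some $k_1\in L^1(\R)$. Since $(1-\hat k(z))^{-1}$ is bounded and continuous for $\Re z\ge0$ and analytic for $\Re z>0$, the function $k_1$ vanishes for $t<0$. Thus $g=u-k*u$ implies $u=g+k_1*g$, and
\begin{equation}\label{eq:PW}
\sup_{[0,T]}\|u\|\les\sup_{[0,T]}\|u-k*u\|\qquad\text{uniformly in }T.
\end{equation}

Now suppose that $\|u-k*u\|\le\omega$, and let $u_1=k*u$. By~\eqref{eq:conv}, $\|u_1-k*u_1\|\les\la t\ra^{-1-\eps}$. Put $b(t)=(t_0+t)^{1+\eps}$ with $t_0\ge1$, and $u_2=bu_1$. Then
\[
(u_2-k*u_2)(t)=b(t)(u_1-k*u_1)(t)+\int_0^tk(t-s)\Big(\frac{b(t)}{b(s)}-1\Big)u_2(s)\,ds.
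\]
With $\xi=(t-s)/(t_0+s)$ we have $0\le b(t)/b(s)-1\les\xi^{\eps/2}+\xi^{1+\eps}$. Hence
\[
\int_0^t\omega(t-s)\Big(\frac{b(t)}{b(s)}-1\Big)ds
\les t_0^{-\eps/2}\int_0^\infty\omega(s)s^{\eps/2}\,ds+\int_0^\infty\frac{ds}{(t_0+s)^{1+\eps}}
\les t_0^{-\eps/2}.
\]
By~\eqref{eq:PW}, $\sup_{[0,T]}\|u_2\|\les t_0^{1+\eps}+t_0^{-\eps/2}\sup_{[0,T]}\|u_2\|$. Fixing $t_0$ large, we conclude that $\|u_1\|\les\la t\ra^{-1-\eps}$. So $\|u\|\le\omega+\|u_1\|\les\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disp}]
Let $E$ be the space of continuous functions with finite norm $\|\la x\ra^{-\nu}g\|_\infty$. Write $\calA=JH+\tilde B$, where $\tilde Bg=Bg-2Jg(0)\delta_0$. By~\eqref{eq:B}, the measure $\tilde Bg$ satisfies
\begin{equation}\label{eq:Btil}
|\tilde Bg|(dy)\les\|g\|_E\big(e^{-c|y|}\,dy+\delta_0\big).
\end{equation}
By density we may assume that $f$ is a Schwartz function. Then $u=e^{t\calA}f$ is continuous with values in $H^1\subset E$, and Duhamel's formula in $H^{-1}$ reads
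\begin{equation}\label{eq:volterra}
u(t)=U(t)f+(k*u)(t),\qquad k(t)=U(t)\tilde B.
\end{equation}
By duality, $U(t)$ acts on finite measures through its kernel. So Lemma~\ref{lem:delta} and \eqref{eq:Btil} give
\[
\|k(t)\|_{E\to E}\les\omega(t),\qquad\|U(t)f\|_E\les\omega(t)\|\la x\ra^\nu f\|_1.
\]
The function $\la x\ra^{-\nu}U(t;x,y)\la y\ra^{-\nu}$ lies in $C_0(\R^2)$ and depends continuously on $t>0$ in that space. Each element of $C_0(\R^2)$ is a uniform limit of finite sums of products $a(x)b(y)$. Hence $k(t)$ is norm-continuous and compact on $E$, and $\hat k(z)$ is compact for $\Re z\ge0$.

We claim that $1-\hat k(z)$ is invertible. By the Fredholm alternative, it suffices to show that $g=\hat k(z)g$ forces $g=0$. This equation means that
\[
g^\pm(x)=\pm i\int\Gamma_{\mu_\pm}(x,y)\,(\tilde Bg)^\pm(dy).
\]
For $\Re z=0$ the formula follows by dominated convergence, since $|\Gamma_{\mu_\pm}|\les\la x\ra^\nu\la y\ra^\nu$ uniformly in $z$ by Lemma~\ref{lem:delta}. By \eqref{eq:green} and~\eqref{eq:Btil}, the function $g$ is bounded, has the decay required in Definition~\ref{def:out}, and solves $(z-JH)g=\tilde Bg$. In other words, $\calA g=zg$. Then $\calA Pg=zPg$, and since the eigenvalues of $\calA$ on $\Ran P$ are negative, $Pg=0$. So $g$ is an outgoing solution of $\calL g=zg$ with $Pg=0$. By Proposition~\ref{prop:spec} below, $g=0$.

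Lemma~\ref{lem:PW} now yields $\|u(t)\|_E\les\omega(t)\|\la x\ra^\nu f\|_1$, which is the weighted estimate. We insert it into~\eqref{eq:volterra} and use $|U(t;x,y)|\les t^{-\frac12}$ and~\eqref{eq:conv}. This gives $\|u(t)\|_\infty\les t^{-\frac12}\|\la x\ra^\nu f\|_1$.
\end{proof}

\section{The spectrum of the linearized operator}
\label{sec:spectrum}

Recall that $\phi^{2\sigma}=(\sigma+1)\sech^2(\sigma x)$. For bounded $f\in C^1(\R,\C^2)$ with $f'\in L^2$, let
\[
Q(f)=\int\big(|f'|^2-Vf\cdot\bar f\,\big)\,dx.
\]
This is the quadratic form of $L-1$. Note that $f$ is not required to lie in $L^2$.

\begin{lemma}\label{lem:count}
A linear space of such functions on which $Q\le0$ has dimension at most three.
\end{lemma}

\begin{proof}
The functions $\chi_1=\tanh(\sigma x)$ and $\chi_2=3\tanh^2(\sigma x)-1$ satisfy
\[
-\chi_j''=j(j+1)\sigma^2\sech^2(\sigma x)\,\chi_j,
\]
and $\chi_j$ has exactly $j$ zeros, all simple. Let $g$ be a bounded scalar $C^1$ function with $g'\in L^2$ which vanishes at these zeros. Then $|g|^2\chi_j'/\chi_j$ tends to zero at each of them and at $\pm\infty$. Integration by parts gives
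\[
\int\big(|g'|^2-j(j+1)\sigma^2\sech^2(\sigma x)|g|^2\big)\,dx=\int\Big|g'-\frac{\chi_j'}{\chi_j}\,g\Big|^2dx\ge0.
\]
Since $\sigma>1$, we have $(2\sigma+1)(\sigma+1)<6\sigma^2$ and $\sigma+1<2\sigma^2$. So $Q(f)>0$ for every $f\ne0$ such that $f_1$ vanishes at the two zeros of $\chi_2$ and $f_2(0)=0$. These are three linear conditions.
\end{proof}

\begin{prop}\label{prop:spec}
Let $\Re z\ge0$. If $f$ is an outgoing solution of $\calL f=zf$ with $Pf=0$, then $f=0$.
\end{prop}

\begin{proof}
Suppose that $f\ne0$. If $\Re\mu_\pm>0$, then integrating the condition in Definition~\ref{def:out} shows that $f^\pm$ and its derivative decay exponentially. If $\mu_\pm=0$, the derivative still does.

Let $Z$ be the complex span of $e_+$, $(\phi',0)$, and $(0,\phi)$. These are eigenvectors of $\calL$ with eigenvalues $\lambda,0,0$. They have real components, and the pairings computed in Sections~\ref{sec:ansatz} and~\ref{sec:linear} show that $\Omega=0$ on $Z\times Z$. In view of
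\begin{equation}\label{eq:energy}
\la Lg,\tilde g\ra=-\Omega(\calL g,\tilde g),
\end{equation}
the form of $L$ vanishes on $Z\times Z$ as well. Since $Z\subset\Ran P$ and $Pf=0$, the space $Z'=Z+\C f$ has dimension four. In the first two cases below we show that $Q\le0$ on $Z'$, which contradicts Lemma~\ref{lem:count}.

\medskip
\noindent{\em Case 1:} $\Re z>0$.

Here $f$ decays exponentially. If $g$ is $f$ or one of the three vectors above, with eigenvalue $z'$, then \eqref{eq:skew} gives $(z+\bar z')\Omega(f,g)=0$, and $\Re(z+\bar z')>0$. Thus $\Omega$ vanishes on the invariant space $Z'$. By~\eqref{eq:energy}, $Q(g)=-\|g\|_2^2$ for all $g\in Z'$.

\medskip
\noindent{\em Case 2:} $z=i\tau$ with $|\tau|\le1$.

The equation for $f$ is $(L+i\tau J)f=0$, and $1+i\tau J$ acts on $g^\pm$ as multiplication by $\mu_\pm^2=1\mp\tau\ge0$. For $g\in Z'$, the functions $g'$ and $\mu_\pm g^\pm$ decay exponentially. We may therefore integrate by parts, even if $|\tau|=1$. It follows that $\la(L+i\tau J)g,\tilde g\ra$ is a Hermitian form on $Z'$, and that
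\[
\la(L+i\tau J)g,g\ra=Q(g)+\|\mu_+g^+\|_2^2+\|\mu_-g^-\|_2^2.
\]
This form vanishes on $Z\times Z$, and also when one of its arguments is $f$. So it vanishes identically, and $Q\le0$ on $Z'$.

\medskip
\noindent{\em Case 3:} $z=i\tau$ with $|\tau|>1$.

After complex conjugation we may assume that $\tau>1$. Then $\mu_->0$, while $\mu_+$ is imaginary and nonzero. Since $f''=(1+i\tau J-V)f$ with a Hermitian matrix, the flux $\Im(f'\cdot\bar f)$ is constant. By the outgoing condition, it equals $-\sgn(x)\Im\mu_+\,|f^+|^2+o(1)$ as $|x|\to\infty$. Comparing signs at the two ends shows that the flux is zero. Hence $f\to0$ at $\pm\infty$.

We finish with the argument of~\cite{CGP}. The functions $a=f_1$ and $b=if_2$ satisfy
\begin{equation}\label{eq:ab}
L_+a=-\tau b,\qquad L_-b=-\tau a.
\end{equation}
The coefficients are real and even. So there is a nonzero real solution $(a,b)$ which tends to zero at $\pm\infty$ and is either even or odd.

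We use Levinson's theorem \cite[Chapter~3, Theorem~8.1]{CL}: if the constant matrix $C_0$ has simple eigenvalues $\lambda_j$ with eigenvectors $v_j$, and $C_1$ is continuous and integrable on $[0,\infty)$, then $Y'=(C_0+C_1(x))Y$ has a basis of solutions $e^{\lambda_jx}(v_j+o(1))$ as $x\to\infty$. For~\eqref{eq:ab} this basis is
\[
e^{\pm\sqrt{\tau+1}\,x}\big((1,1)+o(1)\big),\qquad e^{\pm i\sqrt{\tau-1}\,x}\big((1,-1)+o(1)\big).
\]
Only multiples of the decaying element tend to zero. After a change of sign, $a$ and $b$ are thus both positive for large $x$.

Let $x_0$ be the least nonnegative number such that $a,b>0$ on $(x_0,\infty)$. Put $\zeta=-\phi'$, which is positive on $(0,\infty)$. Since $L_+\zeta=L_-\phi=0$, the system \eqref{eq:ab} gives
\[
(a'\zeta-a\zeta')(x_0)=-\tau\int_{x_0}^\infty b\zeta\,dx<0,\qquad
(b'\phi-b\phi')(x_0)=-\tau\int_{x_0}^\infty a\phi\,dx<0.
\]
If $a(x_0)=0$, then $a'(x_0)\ge0$, contrary to the first inequality. In the same way, the second excludes $b(x_0)=0$. Hence $x_0=0$ and $b(0)>0$, so the solution is even. But then $b'(0)=\phi'(0)=0$, which contradicts the second inequality.
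\end{proof}

\end{document}
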